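# A short proof of the Durfee–Lai–Sawlani bound for ℓ₁ regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durfee, Lai and Sawlani showed that ℓ₁ regression can be solved to relative error ε in time Õ(nnz(A) + d^{2.5}ε⁻²). We derive their theorem, in both regimes and with all logarithmic factors, from three short lemmas proved here in full. The only imported tools are standard routines for Euclidean linear algebra and for drawing from a discrete distribution. The proof removes their assumption on the least-squares residual. It also gives their second theorem with a smaller running time.

## 1. Results and earlier work

Let $A\in\mathbb R^{n\times d}$ have full column rank and let $b\in\mathbb R^n$. Put
$$f(x)=\|Ax-b\|_1,\qquad f^*=\min_x f(x).$$
Throughout, $0<\epsilon\le1$, $0<\xi\le1/2$ and $L=\log(n/\xi)$. Time counts real arithmetic operations and random draws. We fix $\omega\in(2,2.5]$ such that $d\times d$ matrices can be multiplied in time $O(d^\omega)$. The norm $\|\cdot\|$ is Euclidean.

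**Theorem 1.** With probability at least $1-\xi$, one can find $x$ with $f(x)\le(1+\epsilon)f^*$ within either of the following time bounds:

- **(a)** $O\big(\operatorname{nnz}(A)L^2+d^{2.5}\epsilon^{-2}L^{1.5}\big)$;
- **(b)** $O\big(\sqrt n\,d^2\epsilon^{-1}L+nd^{\omega-1}L\big)$.

Taking $\xi=n^{-c}$ gives the main theorem of Durfee, Lai and Sawlani [DLS]. They state (a) for $n\ge d\epsilon^{-2}\log n$ and (b) otherwise. They also assume that $\min_x\|Ax-b\|$ is zero or at least $n^{-O(1)}$, which we do not need.

**Theorem 2.** Let $B=[A\ b]$. Suppose that $C^{-1}I\preceq B^TB\preceq CI$ and that every row of $B$ has squared norm at most $Cd/n$, where $C$ is a constant. If each row of $A$ has at most $s$ nonzero entries, the guarantee of Theorem 1 holds without fast matrix multiplication in time
$$O\big(\operatorname{nnz}(A)L+s\,d^{1.5}\epsilon^{-2}L^{1.5}\big).$$

This is the second theorem of [DLS] without its additive term $d^2\epsilon^{-2}\log^2n$.

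### Earlier proofs

The proof in [DLS] combines the following ingredients:

- the theorems of Cohen and Peng [CP] on computing Lewis weights [L] and sampling by them;
- a matrix Chernoff bound, to control the leverage scores of the sample;
- the smoothing and regularization reductions of Allen-Zhu and Hazan [AH];
- the accelerated method Katyusha [A];
- a search over guesses for $f^*$;
- for (b), a simulation of a sample larger than the input, using a sublinear binomial sampler.

The shortest alternative I know in the literature replaces [AH] and [A] by the primal–dual method PURE-CD [AFC]. Alacaoglu, Cevher and Wright [ACW] derive the required rate for it from a general saddle-point analysis. That route still needs their analysis and both theorems of [CP].

The ℓ₁ sampling theorem goes back to Talagrand [T]. Cohen and Peng give an elementary proof. Neumayer, Schäfer and Ullrich [NSU] recently proved a sharp version with explicit constants.

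Interior-point methods [LS, B+] have a better dependence on $\epsilon$, with much longer proofs. Theorem 1 is therefore not a running-time record.

### What is new

The contribution is the proof, together with the strengthenings noted above. There are four simplifications.

1. **Exact Lewis weights never appear.** We use only a one-sided inequality, as in [JLS, WY]. A monotone version of the Cohen–Peng iteration preserves it, and one application of Cauchy–Schwarz bounds the total weight. No existence, contraction or stability theorem for Lewis weights is needed.

2. **We precondition before sampling.** The sample then needs no spectral property, so no matrix Chernoff bound is applied to it. Part (b) needs no row reduction, so the simulated sample also disappears.

3. **One identity gives both the sampling theorem and the distance to the optimum.** Our sampling proof follows the symmetrization and contraction strategy of [T, CP]. We accept $\log n$ in place of their $\log d$, which is all Theorem 1 needs, and the proof reduces to a scalar exponential moment.

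4. **The solver is analysed directly in the primal.** The iteration is PURE-CD specialized to absolute values. Its analysis here consists of one potential inequality and one variance bound. It uses no smoothing, strong convexity or duality gap.

The outer loop uses Nesterov's idea of restarting in relative scale [N].

## 2. Weights

Let $k=d+1$ and let $B=[A\ b]$ have rows $B_i^T$, so that $f(x)=\|B(x,-1)\|_1$. Zero rows of $A$ only add a constant to $f$. For Theorem 1 we drop them, so $n\le\operatorname{nnz}(A)$. We also assume for now that $B$ has rank $k$. The remaining case, $f^*=0$, is handled in Section 5.

For $w\in\mathbb R^n_{>0}$ define
$$W=\sum_iw_i,\qquad M=\sum_i\frac{B_iB_i^T}{w_i},\qquad \ell_i=\sqrt{B_i^TM^{-1}B_i}.$$
Call $w$ **admissible** if $\ell_i\le w_i$ for all $i$.

**Lemma 3.** Start from $w=(1,\dots,1)$. Repeatedly take any estimates $\tilde\ell_i\in[\ell_i,2\ell_i]$ and set $w_i\leftarrow\min(w_i,\tilde\ell_i)$ for all $i$. After $\lceil\log_2\log_2n\rceil$ rounds, $w$ is admissible and $W\le8k$.

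*Proof.* Initially $M\succeq B_iB_i^T$, so $\ell_i\le1$ and $w$ is admissible.

Use primes for the values after a round. Decreasing $w$ increases $M$, so
$$\ell_i'\le\ell_i\le\min(w_i,\tilde\ell_i)=w_i'.$$
Thus admissibility persists. Since $\sum_i\ell_i^2/w_i=\operatorname{tr}(M^{-1}M)=k$, Cauchy–Schwarz gives
$$W'\le2\sum_i\ell_i\le2\sqrt{kW}.$$
Each round therefore replaces $W/(4k)$, initially at most $n$, by at most its square root. ∎

For admissible $w$, the vectors $u_i=M^{-1/2}B_i/w_i$ satisfy, directly from the definitions,
$$\|u_i\|\le1,\qquad \sum_iw_iu_iu_i^T=I,\qquad M^{1/2}z=\sum_i(B_i^Tz)\,u_i.\tag{1}$$
The last identity gives
$$K:=\{M^{1/2}z:\|Bz\|_1\le1\}\subseteq\operatorname{conv}\{\pm u_1,\dots,\pm u_n\},
\qquad \|M^{1/2}z\|\le\|Bz\|_1.\tag{2}$$

## 3. Sampling

For a probability distribution $p$ on the rows, put
$$F_p(z)=\sum_ip_i\,\frac{|B_i^Tz|}{w_i}.$$
The distribution $\pi=w/W$ satisfies $WF_\pi(z)=\|Bz\|_1$.

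**Lemma 4.** Let $w$ be admissible and $0<\alpha\le1$. Let $p$ be the empirical distribution of $N$ independent draws from $\pi$. With probability at least $1-4ne^{-\alpha^2N/(16W)}$,
$$(1-\alpha)\|Bz\|_1\le WF_p(z)\le(1+\alpha)\|Bz\|_1\qquad\text{for all }z.\tag{3}$$

*Proof.* Let $X_1,\dots,X_N$ be the sampled vectors $u_i$. For $h=M^{1/2}z$ we have $u_i^Th=B_i^Tz/w_i$. So (3) holds if, for both choices of sign,
$$Z=\sup_{h\in K}\ \pm\sum_j\big(|X_j^Th|-\mathbb E|X_j^Th|\big)$$
is at most $\alpha N/W$.

Put $\theta=\alpha/8$. Let $X_j'$ be independent copies of the $X_j$, and let $\sigma_j$ be independent uniform signs. Then
$$\mathbb Ee^{\theta Z}
\le\mathbb E\sup_{h\in K}e^{\theta\sum_j\sigma_j(|X_j^Th|-|X_j'^Th|)}
\le\mathbb E\sup_{h\in K}e^{2\theta\sum_j\sigma_j|X_j^Th|}.$$
The first step uses Jensen's inequality and the symmetry between $X_j$ and $X_j'$. The second uses $e^{a+a'}\le(e^{2a}+e^{2a'})/2$.

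Removing the absolute values can only increase the last expectation. Indeed, for functions $\phi\ge0$ and $\tau$ on $K$,
$$\sup\phi e^{|\tau|}+\sup\phi e^{-|\tau|}\le\sup\phi e^{\tau}+\sup\phi e^{-\tau}.$$
The first term on the left equals the larger term on the right, and the second is at most the smaller. Apply this to one $\sigma_j$ at a time, with all other variables fixed.

By (2), the supremum over $K$ is now at most the sum of the values at the $2n$ points $\pm u_i$. By (1), $|X_1^Tu_i|\le1$ and $\mathbb E(X_1^Tu_i)^2\le1/W$. Since $\cosh t\le1+t^2$ for $|t|\le1$,
$$\mathbb Ee^{\theta Z}\le2\sum_i\big(\mathbb E\cosh(2\theta X_1^Tu_i)\big)^N\le2n\,e^{4\theta^2N/W}.$$
Markov's inequality gives $\Pr[Z>\alpha N/W]\le2ne^{-\alpha^2N/(16W)}$ for each sign. ∎

## 4. The solver

Let $p$ be a probability distribution on $m$ indices, and let
$$g(x)=\sum_{i=1}^mp_i|r_i(x)|,\qquad r_i(x)=c_i^Tx-\beta_i,\qquad\|c_i\|\le1.$$
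Write $\operatorname{clip}$ for projection onto $[-1,1]$.

**Solve$(R,T)$.** Put $\eta=R/(2\sqrt m)$. Start with $x=v=0\in\mathbb R^d$ and $y=0\in\mathbb R^m$. Repeat $T$ times:

1. Set $q=x-\eta v$ and draw $i\sim p$.
2. Set $\delta_i=\operatorname{clip}\big(y_i+r_i(q)/(2\eta)\big)-y_i$.
3. Update $x\leftarrow q-\eta\delta_ic_i$, $\ y_i\leftarrow y_i+\delta_i$, $\ v\leftarrow v+p_i\delta_ic_i$.

Return the average $\bar q$ of the $T$ points $q$.

The iteration maintains $y\in[-1,1]^m$ and $v=\sum_ip_iy_ic_i$. An alias table [V] gives constant-time draws after linear preprocessing, so a step costs $O(d)$.

**Lemma 5.** If $\|x^*\|\le R$, then $\ \mathbb E\,g(\bar q)\le g(x^*)+3R\sqrt m/T$.

*Proof.* **One step.** Condition on the current state, and mark updated values by $+$. Define $\delta_i$ by line 2 for every $i$, whether drawn or not. Put
$$\hat y_i=y_i+\delta_i,\qquad S=\sum_ip_i\delta_i^2,\qquad \Phi=\frac{\|x-x^*\|^2}{2\eta}+\eta\|y\|^2.$$
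Expanding squares gives
$$\begin{aligned}
\|q-x^*\|^2&\le\|x-x^*\|^2-2\eta\sum_ip_iy_i\,c_i^T(q-x^*),\\
\mathbb E\|x^+-x^*\|^2&\le\|q-x^*\|^2-2\eta\sum_ip_i\delta_i\,c_i^T(q-x^*)+\eta^2S,\\
\mathbb E\|y^+\|^2&=\|y\|^2+2\sum_ip_i\hat y_i\delta_i-S.
\end{aligned}$$
The first line uses $x=q+\eta v$ and discards $-\eta^2\|v\|^2$. Since $c_i^T(q-x^*)=r_i(q)-r_i(x^*)$, the three lines combine to give
$$\mathbb E\Phi^+-\Phi\le\sum_ip_i\hat y_ir_i(x^*)-\sum_ip_i\hat y_i\big(r_i(q)-2\eta\delta_i\big)-\frac{\eta S}2.$$

The first sum is at most $g(x^*)$. In the second, $r_i(q)-2\eta\delta_i$ is $2\eta$ times the amount removed by clipping. If it is nonzero, then $\hat y_i$ is its sign. Hence
$$\sum_ip_i\big|r_i(q)-2\eta\delta_i\big|\le g(x^*)+\Phi-\mathbb E\Phi^+-\frac{\eta S}2.\tag{4}$$

**Summing.** Index the steps by $t$, and put $\mu_i=\sum_tp_i\delta_{t,i}$ and $V=\mathbb E\sum_tS_t$. Because each $r_i$ is affine,
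$$Tg(\bar q)=\sum_ip_i\Big|\sum_tr_i(q_t)\Big|\le\sum_{t,i}p_i\big|r_i(q_t)-2\eta\delta_{t,i}\big|+2\eta\|\mu\|_1.$$
Taking expectations and telescoping (4) gives
$$T\big(\mathbb Eg(\bar q)-g(x^*)\big)\le\frac{R^2}{2\eta}-\frac{\eta V}2+2\eta\,\mathbb E\|\mu\|_1.\tag{5}$$

At step $t$, the increment of $y$ has conditional mean $(p_i\delta_{t,i})_i$, and its squared norm has conditional mean $S_t$. So for the final $y$, the vector $y-\mu$ is a sum of martingale differences with $\mathbb E\|y-\mu\|^2\le V$. Since $\|y\|_1\le m$,
$$\mathbb E\|\mu\|_1\le m+\sqrt{mV}\le2m+V/4.$$
The terms involving $V$ in (5) cancel, leaving $R^2/(2\eta)+4\eta m=3R\sqrt m$. ∎

## 5. Proof of Theorem 1

We use three standard facts of Euclidean linear algebra. Here $\zeta<1/2$ is a failure probability.

- **Factorization** [BH]. A positive definite $k\times k$ matrix can be Cholesky-factored, and its factor inverted, in time $O(k^\omega)$.
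- **Sparse embedding** [NN, C]. For a fixed $n\times k$ matrix $G$, a scaled random sparse sign matrix $\Pi$ satisfies $G^TG\preceq(\Pi G)^T\Pi G\preceq2G^TG$ with probability at least $1-\zeta$. It has $O(k\log(k/\zeta))$ rows and $O(\log(k/\zeta))$ nonzero entries per column.
- **Johnson–Lindenstrauss** [JL]. For $n$ fixed vectors $z$, a scaled Gaussian matrix $\Gamma$ with $O(\log(n/\zeta))$ columns satisfies $\|z\|\le\|\Gamma^Tz\|\le\sqrt2\|z\|$ for all of them with probability at least $1-\zeta$.

Part (b) uses only the first fact.

### Step 1: Precondition

Given $w$, compute $H$ with $M\preceq H\preceq2M$. For (b), take $H=M$. For (a), take $H=(\Pi G)^T\Pi G$, where $G$ has rows $B_i^T/\sqrt{w_i}$.

The first such $H$, computed with $w=(1,\dots,1)$, has the same kernel as $B$. Minimizing $(x,-1)^TH(x,-1)$ takes one linear solve. This detects the case $f^*=0$ and solves it exactly. From now on $B$ has rank $k$.

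Let $U$ be the inverse of the upper triangular Cholesky factor of $H$. Then $U^THU=I$ and $UU^T=H^{-1}$, so
$$\tfrac12I\preceq U^TMU\preceq I,\qquad \|U^TB_i\|\le\ell_i\le\sqrt2\,\|U^TB_i\|.$$
Thus $\sqrt2$ times the row norms of $BU$, or of $B(U\Gamma)$, are valid estimates for Lemma 3. This is the usual way to estimate leverage scores. For (b) we form $BU$, and a round costs $O(nd^{\omega-1})$. For (a) we form $B(U\Gamma)$ and take $\zeta=\xi/(6n)$, and a round costs $O((\operatorname{nnz}(A)+d^\omega)L)$.

Run Lemma 3, and compute $U$ once more for the final weights. All the sketches succeed with probability at least $1-\xi/3$.

Now replace $B$ by $BU$. This leaves every $\ell_i$ unchanged. Since $U$ is triangular, $U(x,-1)=U_{kk}\,(x',-1)$ for an invertible affine map $x\mapsto x'$. The replacement therefore only changes variables and rescales $f$, and we map the answer back at the end. With $\kappa=\sqrt2$, we have arranged that
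$$w\text{ is admissible},\qquad W=O(d),\qquad \kappa^{-2}I\preceq M\preceq I.\tag{6}$$

### Step 2: Choose the rows

Let $\alpha=\epsilon/5$. For (b), take $p=\pi$, so that (3) holds trivially. For (a), take $p$ from Lemma 4 with
$$N=\lceil16W\alpha^{-2}\ln(12n/\xi)\rceil=O(d\epsilon^{-2}L).$$
Then (3) fails with probability at most $\xi/3$. Assume that it holds.

Let $m$ be the support size of $p$, and let $g(x)=F_p(x,-1)$. This function has the form required in Section 4, with $(c_i,\beta_i)=B_i/w_i$, because (6) gives $\|B_i\|\le\ell_i\le w_i$. The same bound gives $g(0)\le1$.

Put $D=2\kappa W=O(d)$. By (6), (2) and (3),
$$\|(x,-1)\|\le\kappa f(x)\le D\,g(x)\qquad\text{for all }x.$$
So $g$ has a minimizer $x^*$, and its value $g^*$ satisfies
$$\|x^*\|\le Dg^*,\qquad g(0)\le1\le Dg^*.\tag{7}$$

### Step 3: Solve

Put $T=\lceil12D\sqrt m/\alpha\rceil$, $J=\lceil\log_2(3D/\xi)\rceil$ and $x_0=0$. For $j=1,\dots,J$, run Solve$(Dg(x_{j-1}),T)$. Let $x_j$ be whichever of its output and $x_{j-1}$ has the smaller value of $g$. Return $x_J$.

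The relative errors $\Delta_j=g(x_j)/g^*-1$ are nonnegative and nonincreasing. By (7) and Lemma 5,
$$\mathbb E[\Delta_j\mid x_{j-1}]\le\frac\alpha4(1+\Delta_{j-1}).$$
For $j=1$ the right side is at most $\alpha D/4$. Whenever $\Delta_{j-1}>\alpha$, it is at most $\Delta_{j-1}/2$. Hence $\mathbb E[\Delta_j\mathbf 1_{\Delta_j>\alpha}]$ at least halves in each round. By Markov's inequality,
$$\Pr[\Delta_J>\alpha]\le D2^{-J}\le\xi/3.$$
With probability at least $1-\xi$ none of the three steps fails, and then (3) gives
$$f(x_J)\le\frac{(1+\alpha)^2}{1-\alpha}f^*\le(1+\epsilon)f^*.$$

### Running time

The solver makes $JT=O(d\sqrt m\,\epsilon^{-1}L)$ steps, where $m\le N$ in (a) and $m=n$ in (b). It needs only the $m$ rows of $BU$ in the support of $p$, which we form by block multiplication. To evaluate $g$, we compute $B(U(x,-1))$ using the original sparse $B$. Up to constant factors, the costs are:

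| Task | (a) | (b) |
|---|---|---|
| Weights and $U$ | $(\operatorname{nnz}(A)+d^\omega)L\log\log n$ | $nd^{\omega-1}\log\log n$ |
| Choosing and forming the rows | $n+d^\omega\epsilon^{-2}L$ | $nd^{\omega-1}$ |
| Solver steps | $d^{2.5}\epsilon^{-2}L^{1.5}$ | $\sqrt n\,d^2\epsilon^{-1}L$ |
| Initializing runs and evaluating $g$ | $(\operatorname{nnz}(A)+d^2)L$ | $ndL$ |

Since $2<\omega\le2.5$ and $\log\log n=O(\sqrt L)$, each column is within the stated bound. ∎

## 6. Proof of Theorem 2

Here Step 1 is unnecessary. Take $w_i=C^2d/n$ for all $i$. Then
$$\ell_i^2=w_i\,B_i^T(B^TB)^{-1}B_i\le w_i^2,\qquad W=C^2d.$$
After multiplying $B$ by $\sqrt{Cd/n}$, condition (6) holds with $\kappa=C$. Run Steps 2 and 3 as in (a). The vectors $c_i$ are now $s$-sparse.

Standard lazy updates make a solver step cost $O(s)$. If step $t$ draws index $i_t$, write $\rho_t=\delta_{t,i_t}c_{i_t}$. Unrolling the iteration gives
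$$q_t=-\eta(\psi_t+t\,v_t),\qquad v_t=\sum_{j<t}p_{i_j}\rho_j,\qquad \psi_t=\sum_{j<t}(1-jp_{i_j})\rho_j.$$
Both $v_t$ and $\psi_t$ change in at most $s$ coordinates per step, and computing $r_i(q_t)$ reads at most $s$ coordinates of each. The output
$$\bar q=-\frac\eta T\sum_{j=1}^T\left(T-j+\binom{T-j+1}{2}p_{i_j}\right)\rho_j$$
can be accumulated at the same cost.

Finally, for the original $A$ the hypotheses give $d/C\le\|A\|_F^2\le\operatorname{nnz}(A)\,Cd/n$, so $n=O(\operatorname{nnz}(A))$. The total time is therefore
$$O\big(N+J(sT+\operatorname{nnz}(A))\big)=O\big(\operatorname{nnz}(A)L+s\,d^{1.5}\epsilon^{-2}L^{1.5}\big).\qquad∎$$

## References

- **[A]** Z. Allen-Zhu. Katyusha: the first direct acceleration of stochastic gradient methods. STOC 2017.
- **[ACW]** A. Alacaoglu, V. Cevher, S. J. Wright. On the complexity of a practical primal-dual coordinate method. arXiv:2201.07684.
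- **[AFC]** A. Alacaoglu, O. Fercoq, V. Cevher. Random extrapolation for primal-dual coordinate descent. ICML 2020.
- **[AH]** Z. Allen-Zhu, E. Hazan. Optimal black-box reductions between optimization objectives. NIPS 2016.
- **[B+]** J. van den Brand, Y. T. Lee, Y. P. Liu, T. Saranurak, A. Sidford, Z. Song, D. Wang. Minimum cost flows, MDPs, and ℓ₁-regression in nearly linear time for dense instances. STOC 2021.
- **[BH]** J. R. Bunch, J. E. Hopcroft. Triangular factorization and inversion by fast matrix multiplication. Math. Comp. 28, 1974.
- **[C]** M. B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. SODA 2016.
- **[CP]** M. B. Cohen, R. Peng. ℓₚ row sampling by Lewis weights. STOC 2015; arXiv:1412.0588.
- **[DLS]** D. Durfee, K. A. Lai, S. Sawlani. ℓ₁ regression using Lewis weights preconditioning and stochastic gradient descent. COLT 2018; arXiv:1708.07821.
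- **[JL]** W. B. Johnson, J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. Contemp. Math. 26, 1984.
- **[JLS]** A. Jambulapati, Y. P. Liu, A. Sidford. Improved iteration complexities for overconstrained p-norm regression. arXiv:2111.01848.
- **[L]** D. R. Lewis. Finite dimensional subspaces of Lₚ. Studia Math. 63, 1978.
- **[LS]** Y. T. Lee, A. Sidford. Efficient inverse maintenance and faster algorithms for linear programming. FOCS 2015.
- **[N]** Yu. Nesterov. Unconstrained convex minimization in relative scale. Math. Oper. Res. 34, 2009.
- **[NN]** J. Nelson, H. L. Nguyễn. OSNAP: faster numerical linear algebra algorithms via sparser subspace embeddings. FOCS 2013.
- **[NSU]** S. Neumayer, M. Schäfer, T. Ullrich. Random nodes with positive weights: Richter–Tchakaloff rules and optimal positive quadrature. arXiv:2610.32699.
- **[T]** M. Talagrand. Embedding subspaces of L₁ into ℓ₁ᴺ. Proc. Amer. Math. Soc. 108, 1990.
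- **[V]** M. D. Vose. A linear algorithm for generating random numbers with a given distribution. IEEE Trans. Software Eng. 17, 1991.
- **[WY]** D. P. Woodruff, T. Yasuda. High-dimensional geometric streaming in polynomial space. arXiv:2204.03790.
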